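\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\cE}{\mathcal E}
\newcommand{\cT}{\mathcal T}

\title{Power--law relaxation and droplet lifetimes\\ in the 3--D gonihedric model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We prove that three--dimensional gonihedric spins relax slowly at low temperature, with upper and lower bounds that match to leading order in the temperature. We begin with the plaquette model ($\kappa=0$) at any fixed $T<1/\ln16$ and in arbitrarily large volumes. Its connected equilibrium spin autocorrelation lies between two powers of time, and both exponents are $6+O(T)$. Exponential, stretched exponential and logarithmic decay are thereby excluded. A cubic droplet of side $\ell$ lives for a time $\exp[(2/T+O(1))\ell]$, so the size of the droplets erased by time $t$ grows as $\frac T2(1+O(T))\ln t$. We then treat $0<\kappa\le1$, where the same lifetime $\exp[2(1+o(1))\ell/T]$ is obtained for large droplets in boxes of side $e^{o(1/T)}$.
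\end{abstract}

\section{Introduction}

A lattice model can relax very slowly without any disorder if its domains must cross barriers that grow with their size. The gonihedric model \cite{SW} is a standard example. On the cubic lattice its Hamiltonian is
\begin{equation}\label{ham}
H=-2\kappa\sum_{\langle ij\rangle}\sigma_i\sigma_j+\frac\kappa2\sum_{\langle\langle ij\rangle\rangle}\sigma_i\sigma_j-\frac{1-\kappa}2\sum_{[ijkl]}\sigma_i\sigma_j\sigma_k\sigma_l ,
\end{equation}
with sums over nearest neighbours, plaquette diagonals and plaquettes. Call a plaquette \emph{odd} if it has one or three minus spins, and a \emph{crossing} if it has exactly two, on a diagonal. After dropping a constant, $H=n_2+4\kappa n_4$, where $n_2$ and $n_4$ count these two kinds. Flat interfaces are free, and a cube of side $\ell$ costs $12\ell$.

Shore, Holzer and Sethna \cite{SHS} argued, for a related model, that such a cube is protected by a barrier proportional to $\ell$, which should make coarsening logarithmic. Simulations of (\ref{ham}) support this picture \cite{Lip,LJE,Swift}. Dimopoulos, Espriu, Jan\'e and Prats \cite{DEJP} followed prepared droplets and spin autocorrelations for $\kappa=0$ and $\kappa=1$. They found slow dynamics below $T_g\simeq1.7$ in the first case and throughout the cold phase in the second. Their data favour a logarithmic law but leave room for a power. The later work on these questions that we know of is also numerical or heuristic \cite{review,Lip12}.

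On the rigorous side, Pietig and Wegner \cite{PW} proved low temperature order for $\kappa=0$ and explained why the Peierls argument fails for $\kappa>0$. Castelnovo, Chamon and Sherrington \cite{CCS} obtained slow modes, associated with the ground states of an anisotropic variant, by a variational argument. Relaxation times have been bounded for the square and triangular plaquette models \cite{CS,BHM}. We know of no proof, for (\ref{ham}) at fixed $T>0$, of a law for the droplet lifetime or for the decay of correlations in time.

Section 2 proves both laws for $\kappa=0$ and $T<T_0=1/\ln16\simeq0.36$:
\begin{equation}\label{summary}
C(t)=t^{-6+O(T)},\qquad \ln(\text{lifetime of a cube of side }\ell)=\Big(\frac2T+O(1)\Big)\ell .
\end{equation}
Here $C(t)$ is the connected equilibrium autocorrelation; Theorems \ref{thm:C} and \ref{thm:life} give the precise statements. The number 6 is the ratio of the energy $12\ell$ of a cube to its barrier $2\ell$. Section 3 establishes the lifetime law for $0<\kappa\le1$ in a range of sizes that becomes unbounded as $T\to0$. We do not treat the quench from a random start, nor temperatures near $T_g$.

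The idea that rare droplets control equilibrium correlations is due to Huse and Fisher \cite{HF}; see \cite{BM} for rigorous lower bounds in the Ising model. Huse and Fisher predicted a power law for magnets with \emph{random} bonds. By (\ref{summary}), one occurs with translation invariant couplings, far from criticality and with no conserved quantity. Our estimates also bear on the proposal \cite{Sav} to use the model as a memory.

\section{Plaquette interaction ($\kappa=0$)}

We work in $\Lambda=\{1,\dots,L\}^3$ with plus spins outside. A configuration is identified with its set $A\subset\Lambda$ of minus spins, and $A^x=A\sd\{x\}$. Let $\beta=1/T$ and $\pi\propto e^{-\beta H}$. Spins flip in continuous time, with detailed balance, at rates
$$\tfrac12\min\big(1,e^{-\beta[H(A^x)-H(A)]}\big)\le c(A,x)\le1 .$$
This covers the Metropolis and heat bath rules. Put $q(A,x)=\pi(A)c(A,x)$, so that $q(A,x)\ge\frac12\min(\pi(A),\pi(A^x))$. The semigroup $P_t$ satisfies $\frac d{dt}\Var(P_tg)=-2\cE(P_tg)$, where
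$$\cE(g)=\tfrac12\sum_{A,x}q(A,x)\,[g(A^x)-g(A)]^2 .$$
Variances refer to $\pi$ unless marked otherwise. Throughout,
$$h=\ln4,\qquad b=\beta-h,\qquad\theta=\beta/2-h,\qquad\delta=2\cdot4^{-12},$$
and we assume $T<T_0$, that is, $\theta>0$. The symbol $K_\beta$ denotes constants depending only on $\beta$.

\subsection*{Clusters and barriers}

Let $\partial A$ be the set of dual edges that pierce odd plaquettes. Then $n_2=|\partial A|$ and $\partial(A\sd B)=\partial A\sd\partial B$. We shall often use the following fact.
\begin{quote}
$(*)$ A lattice plane that meets a finite set $A$ contains at least four plaquettes with exactly one site in $A$.
\end{quote}
They lie at the two ends of the top row and of the bottom row. In particular $\partial A$ determines $A$.

At a dual vertex, the number of edges of $\partial A$ along each of the three axes has the same parity, given by the product of the eight surrounding spins. A \emph{cluster} is a finite, nonempty, connected set of dual edges with this property. These are the edge diagrams of \cite{PW}, and the next lemma is a variant of the estimates given there.

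\begin{lemma}\label{lem:cl}
Each cluster $\gamma$ equals $\partial A_\gamma$ for a set $A_\gamma$ inside its bounding box. The sides of this box satisfy $d_1+d_2+d_3\le|\gamma|/4$, so $|\gamma|\ge12$ and $|A_\gamma|\le(|\gamma|/12)^3$. For every dual vertex $v$,
\begin{equation}\label{kraft}
\sum_{\gamma\ni v}4^{-|\gamma|}\le2 .
\end{equation}
\end{lemma}

\begin{proof}
Call a vertex of odd parity a corner. Each dual line contains an even number of corners, and one of its edges is in $\gamma$ exactly when an odd number of them precede it. Let $A_\gamma$ consist of the sites $y$ for which an odd number of corners satisfy $v_i<y_i$ for all $i$. The first property confines $A_\gamma$ to the box, and the second gives $\partial A_\gamma=\gamma$. Being connected, $\gamma$ pierces all $d_1+d_2+d_3$ lattice planes through the box, each at least four times by $(*)$.

There are $3,8,3,1$ allowed stars of degree $2,3,4,6$ at a vertex. Give a star the weight $2^{-\deg}$, so that the product of the weights over $\gamma$ is $4^{-|\gamma|}$. The total weight of all stars is $125/64$, and that of the stars containing a prescribed edge is $57/64$. Reveal the star at $v$, and then the others one at a time, always at the first unrevealed endpoint of a revealed edge. After the first step the alternatives have total weight less than one. This gives (\ref{kraft}).
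\end{proof}

For $\kappa=0$, therefore, $\pi$ is a gas of vertex--disjoint clusters with $A_\gamma\subset\Lambda$ and weights $e^{-\beta|\gamma|}$, and $A$ is the symmetric difference of the sets $A_\gamma$. In such a gas the probability that given clusters are present is at most the product of their weights. Counting translates gives, for $f=f(|\gamma|)\ge0$ and any site $y$,
\begin{equation}\label{transl}
\sum_{\gamma:\,y\in A_\gamma}f\le\sum_{\gamma\ni v}(|\gamma|/12)^3f,\qquad
\sum_{\gamma:\,A_\gamma\subset\Lambda}f\le L^3\sum_{\gamma\ni v}f .
\end{equation}
Since $e^{-\beta}<1/16$ and $m^64^{-m}$ decreases for $m\ge12$, (\ref{kraft}) also gives
\begin{equation}\label{small}
\sum_{\gamma\ni v}(|\gamma|/12)^6e^{-\beta|\gamma|}\le\delta .
\end{equation}
In particular $\pi(\sigma_y=-1)\le\delta$.

The next lemma bounds the barrier of an arbitrary excitation by one sixth of its energy, up to a constant. We include $\kappa>0$ for use in Section 3.

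\begin{lemma}\label{lem:erase}
Let $0\le\kappa\le1$. The sites of any finite set $A$ can be removed one at a time so that every intermediate set $B$ has $H(B)\le H(A)+n_2(A)/6+8$.
\end{lemma}

\begin{proof}
Label the axes so that the planes $x_1=\text{const}$ contain at most $n_2/3$ odd plaquettes. Let $w$ of these planes meet $A$. Their plaquettes with three minus spins come in four orientations. Reflect $x_2$ and $x_3$ so that the rarest orientation, occurring $k$ times, has its plus spin at the lowest $x_2$ and $x_3$. By $(*)$,
$$4w+4k\le n_2/3 .$$
Order the sites by $x_3$, then $x_2$, then $x_1$, and remove them starting from the last. An intermediate set $B$ is the part of $A$ up to some site $p$. The energy is a sum over lattice planes. In each plane the retained region is everything, nothing, a half--plane, or a half--plane with one unit step. Steps occur only in the planes $x_1=\text{const}$ and in the two planes $x_2=p_2$ and $x_3=p_3$.

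In a plane that is cut, group the plaquettes into ladders perpendicular to the cut. Consider a ladder that avoids the step. Beyond the last retained rung, $B$ pays 1 if the two spins of that rung differ, and 0 otherwise. If they differ, $A$ also has an odd plaquette beyond that rung, because distant rungs are $(+,+)$. So the energy of this ladder does not increase.

In the ladder with the step, let $(\sigma_1,\sigma_2)$ be the last fully retained rung of $A$. Let $(\sigma_3,\sigma_4)$ be the next one, in which $\sigma_4$ is reset to $+$. If $\sigma_4$ was already $+$, the previous argument applies. Otherwise the increase is at most 2 unless a crossing is created, which requires $(\sigma_1,\sigma_2,\sigma_3,\sigma_4)=(+,-,-,-)$. In that case $B$ pays $4\kappa+1$ where $A$ paid at least 1, so the increase is at most 4. In the planes $x_1=\text{const}$ this is the rarest orientation. The total increase is at most $2w+2k+8\le n_2/6+8$.
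\end{proof}

\subsection*{Long--lived configurations}

For the rest of this section $\kappa=0$. Tile the lattice by cubic cells of side $\ell\ge3$. The \emph{centre} of a cell is its site in position $\lceil\ell/2\rceil$ along each axis. Let $Q\subset\Lambda$ be any union of cells and let $F=\partial Q$. The set $F$ runs along edges of cells.

Write configurations as $A=Q\sd B$. Define the trap $\cT$ by the condition that every cluster of $\partial B$ sharing an edge with $F$ has fewer than $4\ell$ edges. The state $\nu_Q=\pi(\cdot\,|\,\cT)$ is the pattern $Q$ together with its thermal fluctuations. Put
\begin{equation}\label{R}
R=3\cdot10^7\,(1-e^{-\theta})^{-4}\,|F|\,\ell^3e^{-\theta(4\ell-12)} .
\end{equation}

\begin{proposition}\label{prop:trap}
Started from $\nu_Q$, the dynamics leaves $\cT$ by time $t$ with probability at most $tR$. The spin at a given centre differs at time $t$ from its value in $Q$ with probability at most $\delta+tR$.
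\end{proposition}

\begin{proof}
Summing over the clusters of $\partial B$,
\begin{equation}\label{rel}
n_2(Q\sd B)=|F|+\sum_\gamma\big(|\gamma|-2|\gamma\cap F|\big).
\end{equation}
A cluster with $|\gamma|<4\ell$ has all $d_i<\ell$. Each lattice plane that it pierces is therefore pierced by at most one edge of $\gamma\cap F$, and by at least four edges of $\gamma$. Hence $|\gamma\cap F|\le|\gamma|/4$. So under $\nu_Q$ the clusters of $\partial B$ form a gas with weights at most $e^{-\beta|\gamma|/2}$. Those with no edge in $F$ keep the weight $e^{-\beta|\gamma|}$.

Suppose a flip at $x$ leads out of $\cT$. Let $G$ be the union of the clusters of $\partial B$ that, before the flip, contain one of the eight dual vertices around $x$. The offending new cluster lies in the connected set $G\cup\partial\{x\}$. Thus $m=|G|\ge4\ell-12$, and $x$ is within sup--distance $m+\frac12$ of the midpoint of an edge of $F$. For fixed $x$, (\ref{kraft}) gives $\sum_G4^{-|G|}\le3^8$. Summing over the possible pairs,
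\begin{equation}\label{flux}
\sum_{(x,G)}e^{-\beta|G|/2}\le3^8|F|\sum_{m\ge4\ell-12}(2m+2)^3e^{-\theta m}\le R .
\end{equation}
The left side bounds the exit rate under $\nu_Q$. Since $\pi$ is stationary, the law of the process killed on exit is at most $\nu_Q$ at all times. This proves the first claim.

Let $y$ be a centre. If $y\in A_\gamma$ and $\gamma$ has an edge in $F$, then two of the $d_i$ are at least $\ell/2$. This forces $|\gamma|\ge4\ell$, which is forbidden in $\cT$. By (\ref{transl}) and (\ref{small}), $\nu_Q(y\in B)\le\delta$, and the second claim follows.
\end{proof}

Every pattern of cells is thus frozen up to time $t$ once $\ell\ge K_\beta\ln(Lt)$. The box stores $\lfloor L/\ell\rfloor^3$ bits, each readable with error probability below $10^{-6}$. For $\ln t\ll L^{2/3}$ this is far more than the roughly $3L$ bits carried by the ground states \cite{Sav}.

\subsection*{The autocorrelation function}

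The connected equilibrium autocorrelation is
$$C(t)=\frac1{L^3}\sum_{y\in\Lambda}\big[\langle\sigma_y(0)\sigma_y(t)\rangle-\langle\sigma_y\rangle^2\big]=\frac1{L^3}\sum_{y\in\Lambda}\Var(P_{t/2}\sigma_y).$$
It is the two--time function of \cite{DEJP} at infinite waiting time, with its plateau subtracted.

\begin{theorem}\label{thm:C}
Let $\kappa=0$, $T<T_0$ and $\varepsilon>0$. For all $t\ge t_0(T,\varepsilon)$ and all $L\ge K_\beta\ln t$,
$$t^{-a_+-\varepsilon}\le C(t)\le t^{-a_-+\varepsilon},\qquad
a_+=\frac6{1-2hT},\quad a_-=\frac{6(1-hT)}{1+6hT}.$$
The upper bound holds for every $L$.
\end{theorem}

\begin{proof}[Proof of the lower bound]
Let $Q$ be a single cube of side $\ell\le L/2$ with centre $y$. The signal it leaves at time $t$ is $\frac12[\pi(\sigma_y)-\nu_Q(P_t\sigma_y)]$. Let $M_\ell(t)$ be the average of this signal over the positions of $Q$ in $\Lambda$. There are at least $L^3/8$ of them. By Proposition \ref{prop:trap}, with $|F|=12\ell$,
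\begin{equation}\label{Mlow}
M_\ell(t)\ge1-2\delta-tR .
\end{equation}
From $n_2(Q\sd B)\le12\ell+n_2(B)$ and (\ref{kraft}),
$$\pi(\cT)\ge e^{-12\beta\ell}(1-24\ell\,4^{-4\ell})\ge\tfrac12e^{-12\beta\ell}.$$
So $\nu_Q\le2e^{12\beta\ell}\pi$, and the Cauchy--Schwarz inequality gives
\begin{equation}\label{link}
M_\ell(t)^2\le4e^{12\beta\ell}\,C(2t).
\end{equation}
Take $\ell=\lceil(1+\varepsilon')\ln t/(4\theta)\rceil$ with $\varepsilon'>0$ small. Then $tR\to0$, so $C(2t)\ge e^{-12\beta\ell}/16$ for large $t$. Finally, $12\beta/(4\theta)=a_+$.
\end{proof}

The upper bound is harder. A large box contains arbitrarily slow clusters, and any of them could affect the spins within a distance of order $t$. We shall bound their total effect by their entropy.

Fix $n\ge12$. Call a cluster \emph{small} if $|\gamma|\le n$ and \emph{large} otherwise. Let $\Gamma$ be the family of large clusters of $\partial A$, and let $s_y$ be the spin at $y$ after they are deleted. For real numbers $|\varphi_y|\le n^{-3}$ put $\Phi=\sum_y\varphi_ys_y$. Adding a large cluster leaves $\Phi$ unchanged. Adding a small one changes it by
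\begin{equation}\label{grad}
\nabla_\gamma\Phi=-2\sum_{y\in A_\gamma}\varphi_ys_y,\qquad|\nabla_\gamma\Phi|\le2/12^3<\ln2 .
\end{equation}

\begin{lemma}\label{lem:gas}
Take any set of clusters with $A_\gamma\subset\Lambda$. Let $\mu$ be the probability on its vertex--disjoint subfamilies $\omega$ proportional to $e^{\Phi}\prod_{\gamma\in\omega}e^{-\beta|\gamma|}$. Then for all $g$,
$$\Var_\mu(g)\le2\sum_\omega\mu(\omega)\sum_{\gamma\in\omega}[g(\omega)-g(\omega\setminus\gamma)]^2 .$$
\end{lemma}

\begin{proof}
We use a birth and death process of clusters, as in \cite{FFG}. Each cluster dies at rate 1. Each compatible cluster is born at rate $e^{-\beta|\gamma|+\nabla_\gamma\Phi}\le2e^{-\beta|\gamma|}$. This process is reversible for $\mu$, and the double sum is its Dirichlet form.

Use the distance $\sum_{\gamma\in\omega\sd\omega'}|\gamma|$. Couple $\omega$ and $\omega\cup\{\eta\}$ so that they make the same move whenever possible. Three kinds of move contribute to the drift of the distance.
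\begin{itemize}
\item The death of $\eta$ contributes $-|\eta|$.
\item Births of clusters touching $\eta$ contribute at most $24\delta|\eta|$, by (\ref{small}), since $\eta$ has at most $|\eta|$ vertices.
\item The other birth rates agree if $\eta$ is large. If $\eta$ is small they differ by at most $8n^{-3}|A_\gamma\cap A_\eta|e^{-\beta|\gamma|}$. By (\ref{transl}) and (\ref{small}) they contribute at most $96\delta n^{-3}|A_\eta|\le\delta$.
\end{itemize}
The drift is thus at most $-|\eta|/2$. Any two families are joined by a geodesic made of such pairs: first delete, then add. By path coupling \cite[Ch.~14]{LP}, the semigroup contracts Lipschitz constants by $e^{-t/2}$. Applying this to an eigenfunction shows that the spectral gap is at least $1/2$.
\end{proof}

\begin{lemma}\label{lem:two}
Let $\alpha=n^64^ne^{\beta(n/6+8)}$, and let $D$ denote relative entropy. For every function $g$ and every probability $\rho$,
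\begin{align}
\pi\big(\Var(g\,|\,\Gamma)\big)&\le\alpha\,\cE(g),\label{poinc}\\
\sum_y[\rho(s_y)-\pi(s_y)]^2&\le4n^3D(\rho\|\pi).\label{transport}
\end{align}
\end{lemma}

\begin{proof}
Given $\Gamma$, the small clusters form a gas as in Lemma \ref{lem:gas} with $\Phi=0$. So the left side of (\ref{poinc}) is at most
$$2\sum_A\pi(A)\sum_\gamma[g(A)-g(A\sd A_\gamma)]^2,$$
where $\gamma$ runs over the small clusters of $\partial A$. Join $A$ to $A'=A\sd A_\gamma$ through the states $A'\sd B$, where $B$ decreases from $A_\gamma$ to $\emptyset$ as in Lemma \ref{lem:erase}. Along this path
$$H(A'\sd B)\le H(A')+H(B)\le H(A)+n/6+8,$$
so $\pi(A)\le2e^{\beta(n/6+8)}q$ for each flip on it. Cauchy--Schwarz along the path costs a factor $|A_\gamma|$. For fixed $\gamma$, a flip at $x$ from a given state determines $A$, and it is used only if $x\in A_\gamma$. By (\ref{kraft}) and (\ref{transl}), the sum of $|A_\gamma|$ over small $\gamma$ with $x\in A_\gamma$ is at most $2\cdot4^n(n/12)^6$. Altogether we obtain $16(n/12)^64^ne^{\beta(n/6+8)}\cE(g)$, which proves (\ref{poinc}).

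For (\ref{transport}), apply Lemma \ref{lem:gas} to $\pi_u\propto e^{u\Phi}\pi$ with $0\le u\le1$. Under $\pi_u$ a cluster is present with probability at most $2e^{-\beta|\gamma|}$. By (\ref{grad}), (\ref{transl}) and (\ref{small}),
$$\frac{d^2}{du^2}\ln\pi(e^{u\Phi})=\Var_{\pi_u}(\Phi)\le16\sum_\gamma e^{-\beta|\gamma|}|A_\gamma|\sum_{y\in A_\gamma}\varphi_y^2\le\sum_y\varphi_y^2 .$$
Hence $\ln\pi(e^{\Phi-\pi(\Phi)})\le\frac12\sum_y\varphi_y^2$. As in \cite{BG}, we combine this with the variational formula for relative entropy. With $m_y=\rho(s_y)-\pi(s_y)$ it gives
$$\sum_y\varphi_ym_y\le D(\rho\|\pi)+\tfrac12\sum_y\varphi_y^2 .$$
The choice $\varphi_y=m_y/(2n^3)$ is allowed, since $|m_y|\le2$, and yields (\ref{transport}).
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{thm:C}]
Let $V(t)=\sum_y\Var(P_ts_y)$, and let $\rho_{\Gamma,t}$ be the law at time $t$ started from $\pi(\cdot\,|\,\Gamma)$. Conditioning on $\Gamma$ gives
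$$V(t)=\sum_y\pi\big(\Var(P_ts_y\,|\,\Gamma)\big)+\sum_\Gamma\pi(\Gamma)\sum_y[\rho_{\Gamma,t}(s_y)-\pi(s_y)]^2 .$$
By (\ref{poinc}) the first term is at most $-\frac\alpha2V'(t)$. Relative entropy decreases in time, so $D(\rho_{\Gamma,t}\|\pi)\le-\ln\pi(\Gamma)$. By (\ref{transport}) the second term is at most $4n^3S$, where $S$ is the Shannon entropy of $\Gamma$. Since $V(0)\le L^3$, integration gives
$$V(t)\le L^3e^{-2t/\alpha}+4n^3S .$$
Entropy is subadditive. An indicator of mean $p$ has entropy at most $p\ln(e/p)$, which increases with $p$. Therefore, by (\ref{kraft}) and (\ref{transl}),
$$S\le\sum_{\gamma\ \rm large}(1+\beta|\gamma|)e^{-\beta|\gamma|}\le K_\beta L^3ne^{-bn}.$$
In the same way $\pi(\sigma_y\ne s_y)\le K_\beta n^3e^{-bn}$. As $P_t$ contracts $L^2(\pi)$, we conclude that for every $L$ and $n$,
$$C(t)\le2e^{-t/\alpha}+K_\beta n^4e^{-bn}.$$
Take $n=\lfloor(1-\varepsilon')\ln t/(\beta/6+h)\rfloor$. For large $t$ we have $t/\alpha\ge t^{\varepsilon'/2}$, so the first term is negligible. The second gives the claim, because $b/(\beta/6+h)=a_-$.
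\end{proof}

This bound also shows that the lifetime in Proposition \ref{prop:trap} is correct to leading order.

\begin{theorem}\label{thm:life}
Let $\kappa=0$, $T<T_0$ and $\varepsilon>0$, and put
$$r_-=2\beta-4h,\qquad r_+=2\beta+\frac{14h}{1-hT}.$$
For all $\ell\ge\ell_0(T,\varepsilon)$ and all $L\ge2\ell$, the signal of a cube of side $\ell$ satisfies
$$M_\ell(t)\ge0.99\ \text{ for }t\le e^{(r_--\varepsilon)\ell},\qquad
|M_\ell(t)|\le0.01\ \text{ for }t\ge e^{(r_++\varepsilon)\ell}.$$
\end{theorem}

\begin{proof}
The first bound follows from (\ref{R}) and (\ref{Mlow}), since $r_-=4\theta$. The second follows from (\ref{link}) and Theorem \ref{thm:C}, since $r_+=12\beta/a_-$.
\end{proof}

\section{Competing two--spin interactions ($\kappa>0$)}

For $\kappa>0$ the clusters interact through crossings, and deleting one can raise the energy \cite{PW}. Two facts survive: $H\ge n_2$, with equality for a cube, and Lemma \ref{lem:erase}. They determine the lifetime as long as the box is not too large.

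We start from a bare cube $Q\subset\Lambda$ of side $\ell\ge3$. Let $\tau$ be the first time at which all spins are plus, and let $R$ be given by (\ref{R}) with $|F|=12\ell$.

\begin{theorem}\label{thm:kappa}
(a) For every $\kappa\ge0$ and $T<T_0$,
$$\mathbb P(\tau\le t)\le tR\,\exp\big(24\ell e^{-12\theta}+2L^3e^{-12b}\big).$$
(b) There is an absolute constant $K$ such that, for $0\le\kappa\le1$ and $3\le\ell\le L\le e^{\beta/12}$, with probability at least $1-2e^{-\ell}$,
$$|\ln\tau-2\beta\ell|\le K(\ell\ln L+\beta).$$
\end{theorem}

\begin{proof}
(a) The all--plus state is outside $\cT$, so it suffices to bound the expected number of exits from $\cT$. By stationarity of $\pi$, the probability of being at $A$ at any given time is at most
$$\pi(A)/\pi(Q)\le e^{-\beta[n_2(A)-12\ell]}.$$
For $A\in\cT$ the right side is, by (\ref{rel}), the product of the cluster weights used in Proposition \ref{prop:trap}. The sum over the flipped site and the clusters touching it is at most $R$, by (\ref{flux}). The sum over the remaining clusters is at most the exponential of the total weight of all allowed clusters. By (\ref{kraft}) and (\ref{transl}), those with an edge in $F$ weigh at most $24\ell e^{-12\theta}$ and the others at most $2L^3e^{-12b}$.

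(b) The lower bound on $\tau$ follows from (a), since here $\theta>1$ and $2L^3e^{-12b}<1$.

For the upper bound put $\lambda=6\ln L\le\beta/2$. Fewer than $L^6$ plaquettes meet $\Lambda$, and $\partial A$ determines $A$. So for integer $m$ at most $e^{\lambda m}$ configurations have $H<m+1$. Hence, for integer $E\ge0$,
\begin{equation}\label{tail}
\sum_{A:\,H(A)\ge E}e^{-\beta H(A)}\le2e^{-(\beta-\lambda)E}.
\end{equation}
Let $u_t(A)$ be the probability that $\tau>t$ starting from $A$, and let $W(t)=\pi(u_t^2)$. Then $u_t(\emptyset)=0$ and $W'=-2\cE(u_t)$. If $H(A)<E$, Cauchy--Schwarz along the path of Lemma \ref{lem:erase} gives
$$\pi(A)u_t(A)^2\le2L^3e^{\beta(E/6+8)}\cE(u_t).$$
Summing over $A$ yields
$$W\le-\tfrac12\alpha'W'+\pi(H\ge E),\qquad\alpha'=2L^3e^{\lambda E+\beta(E/6+8)} .$$
Thus $W(t)\le e^{-2t/\alpha'}+\pi(H\ge E)$. By (\ref{tail}), used also with $E=0$,
$$\mathbb P(\tau>t)^2\le\frac{W(t)}{\pi(Q)}\le2e^{12\beta\ell}\big(e^{-2t/\alpha'}+e^{-(\beta-\lambda)E}\big).$$
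Choose $J=12\beta\ell+2\ell+2$, $E=\lceil J/(\beta-\lambda)\rceil$ and $t=\alpha'J/2$. The right side is then at most $e^{-2\ell}$. Moreover $E=O(\ell)$ and $\beta E=12\beta\ell+O(\lambda\ell+\beta)$, so $\ln t=2\beta\ell+O(\lambda\ell+\beta)$.
\end{proof}

By part (b), $\ln\tau/(2\beta\ell)\to1$ in probability whenever $\ell\to\infty$ and $T\ln L\to0$, uniformly in $0\le\kappa\le1$. Part (a) reaches much larger boxes. At $T=0.2$, one of the temperatures simulated in \cite{DEJP} for $\kappa=1$, it gives $\mathbb P(\tau\le t)\le10^{16}\,t\,\ell^4e^{-4.4\ell}$ for all $L\le10^6$.

We have used solid cubes where \cite{DEJP} used chessboard droplets, because a chessboard is not itself a trap. Its minus spins lie on one sublattice. In the order of Lemma \ref{lem:erase}, each has $j\le6$ diagonal minus neighbours left when it is removed, and the energy changes by $-12+j(2-4\kappa)\le0$. Any energy barriers met in those simulations therefore form during the evolution.

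\section{Conclusions}

For $\kappa=0$ and any fixed $T<1/\ln16$ we have proved a logarithmic law for droplets: the side of the cubes erased by time $t$ is $\frac T2(1+O(T))\ln t$, however large the sample. In equilibrium such cubes have a density that is a power of $t$. The autocorrelation decays accordingly, as $t^{-6+O(T)}$, and the upper bound shows that no other mechanism is slower to leading order. For $0<\kappa\le1$ the lifetime has the same leading constant in boxes of side $e^{o(1/T)}$.

Three questions remain open. Our threshold $T_0$ comes from counting clusters and lies well below the numerical $T_g$, whose nature we have not addressed. For $\kappa>0$, the limit $\ell\to\infty$ at fixed $T$ requires control of the thermally generated surface tension found in \cite{PW}. Finally, every pattern made of large cells is frozen, but we have not shown that a quench from a random start falls into such patterns, so logarithmic coarsening and type II aging are still unproved.

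\end{document}
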